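\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{sit}[theorem]{}

\begin{document}

\title{Saito's criterion for Gorenstein singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An isolated complete intersection singularity of positive dimension is
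quasi-homogeneous if and only if $\mu=\tau$. The difference $\mu-\tau$
extends to an invariant $\nu\ge0$ of all normal isolated singularities
of dimension at least two. We show that a Gorenstein isolated
singularity which is not rational is quasi-homogeneous if and only if
$\nu=0$. For rational Gorenstein singularities this fails in every
dimension $\ge3$, even when the Poincar\'e lemma holds for reflexive
forms.
\end{abstract}

\maketitle

\section{Introduction}

Let $(V,0)$ be a normal isolated complex singularity of dimension
$n\ge2$. It is {\em quasi-homogeneous} if it can be defined by weighted
homogeneous polynomials with positive weights. Write $\Omega^{[p]}$ for
the module of germs at $0$ of holomorphic $p$-forms on
$V\setminus\{0\}$, and consider the complex
$$
0\to\CC\to\cO_{V,0}\to\Omega^{[1]}\to\cdots\to\Omega^{[n]}\to0.
\leqno(*)
$$
If $L$ is the link, there are period maps
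$\per_p:H^p(\Omega^{[\bullet]})\to H^p(L,\CC)$, and we put
$$
\nu(V):=\dim\,\Omega^{[n]}/d\Omega^{[n-1]}-\rk\per_{n-1}.
$$
For complete intersections the formula of Looijenga and Steenbrink
\cite{LS} identifies $\nu$ with the difference $\mu-\tau$ of the Milnor
and Tjurina numbers, see \ref{LS}.

K.~Saito \cite{Sa} proved that a hypersurface is quasi-homogeneous if
and only if this number vanishes. His theorem was extended to
Gorenstein surfaces by Wahl \cite{Wa}, and to complete intersections by
Vosegaard \cite{Vo1,Vo2}; the analogue for Gorenstein curves is in
\cite{GMP}. In particular a Gorenstein surface for which $(*)$ is exact
is quasi-homogeneous, see also J\"order \cite{Jo}. These results leave
open whether the criterion holds for Gorenstein singularities of
dimension $\ge3$ that are not complete intersections. We answer this
question as follows.

{\em If $\Omega^{[n]}$ is free and $(V,0)$ is not rational, then $(V,0)$
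is quasi-homogeneous if and only if $\nu(V)=0$}, see \ref{main}. There
is no condition on the dimension, the depth or the equations. On the
other hand, {\em in every dimension $n\ge3$ there is a rational
Gorenstein isolated singularity which is not quasi-homogeneous although
$(*)$ is exact and $\nu=0$}, see \ref{ex}.

The main tool for the first statement concerns singularities that are
not log canonical. We show in \ref{radial} that every vector field acts
on a certain graded ring of $\cO_{V,0}$ as a multiple of the Euler
derivation, the factor being determined by its divergence at $0$. This
comes from contracting the vector field with roots of logarithmic
pluricanonical forms on the exceptional divisors. Contraction with
logarithmic forms on an equivariant resolution was used by van Straten
and Steenbrink \cite{SS} for the Lipman--Zariski problem, and by
Campana and Flenner \cite[3.5]{CF} for contact structures. For earlier
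criteria for quasi-homogeneity in terms of derivations see Scheja and
Wiebe \cite{SW}, and for the relation between group actions and
rationality see Flenner and Zaidenberg \cite{FZ}.

In Section 2 we deduce from Hodge symmetry that $\nu\ge0$ and examine
the case of equality. Section 3 deals with vector fields and proves the
criterion. The examples are constructed in Section 4, as Rees algebras
of three valuations of the plane.

\section{Periods of holomorphic forms}

Suppose first that $V$ is the cone over a projective manifold $E$, with
Euler field $\xi$. By Cartan's formula only forms of weight zero
contribute to the cohomology of $(*)$. Contraction with $\xi$
identifies the $n$-forms of weight zero with the holomorphic
$(n-1)$-forms on $E$, and these are detected by their periods. So
$\nu(V)=0$. Without a grading there is no such contraction, but an
inequality between the two spaces of periods survives.

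\begin{sit}\label{not}
In this section and the next, $(V,0)$ is a normal isolated non-smooth
singularity of dimension $n\ge2$, with local ring $(\cO,\fm)$. Every
vector field on a punctured neighbourhood of $0$ is a derivation of
$\cO$ with values in $\fm$. Its {\em linear part} is the induced
endomorphism of $\fm/\fm^2$. We write $i_v$ and $\cL_v$ for contraction
and Lie derivative.

We fix a projective resolution $\pi:X\to V$, isomorphic over
$V\setminus\{0\}$, such that $E:=\pi^{-1}(0)_{\rm red}=\bigcup E_i$ is a
simple normal crossing divisor and every germ of a vector field lifts
to a vector field near $E$ which is tangent to all the $E_i$. A
functorial resolution has these properties \cite[3.36, 3.45]{Ko}. Let
$\ord_i$ be the order of vanishing along $E_i$, and put
$$
K^p:=\bigl(\pi_*\Omega^p_X(\log E)(-E)\bigr)_0\ \subseteq\
\Lambda^p:=\bigl(\pi_*\Omega^p_X(\log E)\bigr)_0\ \subseteq\
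\Omega^{[p]}.
$$
Thus $K^p$ consists of the holomorphic forms on $X$ whose pull-back to
each $E_i$ is zero. Finally let $f_p:=\dim F^pH^p(L,\CC)$, where $F$ is
the Hodge filtration of the mixed Hodge structure of the link.
\end{sit}

\begin{theorem}\label{nu}
{\em (1)} $\nu(V)\ge0$.

{\em (2)} If $\nu(V)=0$, then $\Omega^{[n]}=\Lambda^n+d\Omega^{[n-1]}$
and $\rk\per_{n-1}=f_n$.

{\em (3)} If $(V,0)$ is quasi-homogeneous, then $\nu(V)=0$.
\end{theorem}

The proof rests on the following known facts.

\begin{theorem}\label{facts}
{\em (1) (\cite[Sect.\ 1]{St}, see also \cite[2.2]{CF})} One has
$$
\Gr_F^pH^{p+q}(L,\CC)=H^q(E,\Omega^p_X(\log E)\otimes\cO_E).
$$
The class of a closed form $\eta\in\Lambda^p$ lies in $F^pH^p(L,\CC)$
and is the image of $\eta$ in
$H^0(E,\Omega^p_X(\log E)\otimes\cO_E)$. In particular it vanishes if
and only if $\eta\in K^p$.

{\em (2) (\cite[Sect.\ 1]{St})} The weights of $H^{n-1}(L,\CC)$ are at
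most $n-1$.

{\em (3) (\cite[1.4]{SS})} If $\eta\in\Omega^{[n-1]}$ and
$d\eta\in\Lambda^n$, then $\eta$ extends holomorphically to $X$.
\end{theorem}

We also need the usual homotopy for a $\CC^*$-action. It will be
applied in Section 4 as well, where some coordinates have weight zero.

\begin{lemma}\label{cartan}
Assume that $(V,0)$ is the germ at a fixed point of an affine variety
with an algebraic $\CC^*$-action. Then every closed form in
$\Omega^{[p]}$, $p\ge1$, is the sum of an exact form and a closed
invariant form.
\end{lemma}

\begin{proof}
Embed $V$ by homogeneous coordinates and choose finitely many
homogeneous generators of $\Omega^{[p]}$. Write a closed form $\eta$ as
a combination of these with convergent power series as coefficients.
Collecting the terms of weight $j$ gives $\eta=\sum\eta_j$, and
$\eta':=\sum_{j\ne0}\eta_j/j$ converges as well. The $\eta_j$ are the
Fourier coefficients of $\eta$ for the action of $S^1$, so they are
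closed. If $\xi$ generates the action, then
$\eta-\eta_0=\cL_\xi\eta'=d(i_\xi\eta')$.
\end{proof}

\begin{proof}[Proof of \ref{nu}]
Put $H:=\Omega^{[n]}/d\Omega^{[n-1]}$ and let $H'\subseteq H$ be the
image of $\Lambda^n$. Both (1) and (2) follow from the inequalities
$$
\dim H\ \ge\ \dim H'\ \ge\ f_n\ \ge\ f_{n-1}\ \ge\ \rk\per_{n-1}.
$$
The first is trivial. By the Grauert--Riemenschneider theorem
$R^1\pi_*\Omega^n_X=0$, so $\Lambda^n$ maps onto
$H^0(E,\omega_E)=F^nH^n(L,\CC)$. This gives the second. The last one
holds by \ref{facts} (3) and (1).

For the third we use Hodge symmetry, as in \cite[2.3]{CF}. Let $h^{p,q}$
be the Hodge numbers of $H^{n-1}(L,\CC)$. They vanish unless $p,q\ge0$
and $p+q\le n-1$. Hence $f_{n-1}=h^{n-1,0}=h^{0,n-1}$, while Serre
duality on $E$ gives
$$
f_n=\dim H^{n-1}(E,\cO_E)=\sum_{q=0}^{n-1}h^{0,q}.
$$

To prove (3), let $\xi$ be the Euler field and let $M$ be the space of
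invariant forms in $\Omega^{[n]}$. By \ref{cartan} we have
$\dim H\le\dim M$. For $\sigma\in M$ the form $\eta:=i_\xi\sigma$ is
closed. In view of (1) it suffices to show that $\per_{n-1}(\eta)=0$
implies $\sigma=0$.

If the periods of $\eta$ vanish, then $\eta\in K^{n-1}$ by \ref{facts}.
Take a homogeneous function $f\ne0$ of weight $w>0$. Then
$w\sigma=(df/f)\wedge\eta$, and $df/f$ is logarithmic at the general
point of each $E_i$. So $\sigma$ is holomorphic on $X$, and
$|\sigma\wedge\bar\sigma|$ has finite integral over a small
neighbourhood of $0$. This integral does not change when the
neighbourhood is shrunk towards $0$ by the action. It is therefore
zero, and $\sigma=0$.
\end{proof}

\begin{remark}\label{LS}
Consider the numbers
$$
\alpha_1:=\dim H/H',\qquad\alpha_2:=\dim K^n/dK^{n-1},\qquad
\alpha_3:=f_{n-1}-\dim\Lambda^{n-1}/K^{n-1}.
$$
By \ref{facts} (3) we have $H'=\Lambda^n/d\Lambda^{n-1}$, and by
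\ref{facts} (1) the complex $\Lambda^\bullet/K^\bullet$ has zero
differential. The cohomology sequence of
$K^\bullet\subseteq\Lambda^\bullet$ then yields
$$
\nu(V)=\sum_{q=0}^{n-2}h^{0,q}+\alpha_1+\alpha_2+\alpha_3 .
$$
For a complete intersection the right hand side is the expression for
$\mu-\tau$ found in \cite{LS}, and for Gorenstein surfaces it is the
one found in \cite{Wa}. This comparison is not used in the proofs
below.
\end{remark}

\section{Vector fields on non-rational singularities}

We keep the notation of \ref{not} and assume now that $(V,0)$ is {\em
quasi-Gorenstein}, that is, $\Omega^{[n]}=\cO\cdot\omega$ for some form
$\omega$. Then $v\mapsto i_v\omega$ identifies vector fields with
$\Omega^{[n-1]}$, and the divergence is defined by
$$
d(i_v\omega)=\cL_v\omega=(\Div v)\,\omega.
$$
Let $a_i\in\ZZ$ be the order along $E_i$ of $\omega$ as a meromorphic
section of $\Omega^n_X(\log E)$. The singularity is {\em log canonical}
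if all $a_i\ge0$. It is rational if and only if all $a_i>0$, see
\cite{El} or \cite[1.3]{Fl}.

\begin{theorem}\label{main}
Let $(V,0)$ be a normal isolated quasi-Gorenstein singularity of
dimension $n\ge2$ which is not rational. The following are equivalent.
\begin{enumerate}
\item $(V,0)$ is quasi-homogeneous.
\item $\nu(V)=0$.
\item Either some generator of $\Omega^{[n]}$ is exact, or $(V,0)$ is
log canonical and $\per_{n-1}\ne0$.
\end{enumerate}
In particular, if $(*)$ is exact in degree $n$, then $(V,0)$ is
quasi-homogeneous.
\end{theorem}

The grading will be obtained from the next lemma.

\begin{lemma}\label{grading}
Let $I$ be a non-empty set of components of $E$, let $b_i$, $i\in I$,
be positive integers, and put $\rho(f):=\min_{i\in I}\ord_i(f)/b_i$.
Suppose that a vector field $v$ satisfies
$$
\rho\bigl(v(f)-\rho(f)f\bigr)>\rho(f)\qquad\mbox{for all }0\ne f\in\fm.
$$
Then $(V,0)$ is quasi-homogeneous.
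\end{lemma}

\begin{proof}
The values of $\rho$ on $\fm\setminus\{0\}$ form a discrete set of
positive rational numbers. For such a value $r$ the ideal
$\{\rho\ge r\}$ is stable under $v$, and $v$ acts on
$\{\rho\ge r\}/\{\rho>r\}$ as multiplication by $r$. By Izumi's theorem
\cite{Iz,Re}, each $\ord_i$ is bounded above by a linear function of
the $\fm$-adic order. So $\{\rho\ge r\}\subseteq\fm^2$ for large $r$.
It follows that the eigenvalues $w_1,\dots,w_N$ of the linear part of
$v$ are positive rational numbers.

The rest is standard, cf.\ \cite{Sa,SW}. Write
$\hat\cO=\CC[[x_1,\dots,x_N]]/J$ and lift $v$ to a derivation of the
power series ring. Its semisimple part is a derivation preserving $J$,
and in suitable coordinates it equals $\sum w_jx_j\partial/\partial x_j$.
Hence $J$ is generated by weighted homogeneous polynomials. Analytic
germs with isomorphic completions are isomorphic \cite{Ar2}, and the
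lemma follows.
\end{proof}

The following is the infinitesimal form of the well known invariance of
logarithmic pluricanonical forms under connected groups of
automorphisms. We include the short proof.

\begin{lemma}\label{pluri}
Let $Y$ be a connected projective manifold of dimension $e\ge1$, let
$D\subseteq Y$ be a simple normal crossing divisor, possibly empty, and
let $w$ be a vector field tangent to $D$. Then $\cL_w\sigma=0$ for every
$\sigma\in H^0(Y,\Omega^e_Y(\log D)^{\otimes m})$, $m\ge1$.
\end{lemma}

\begin{proof}
We may suppose $\sigma\ne0$. Extracting an $m$-th root and resolving, we
find a generically finite surjective morphism $g:Y'\to Y$ from a
projective manifold such that $D':=g^{-1}(D)_{\rm red}$ has simple
normal crossings and $g^*\sigma=\tau^{\otimes m}$ for a section $\tau$
of $g^*\Omega^e_Y(\log D)$. Contracting $\tau$ with $w$ gives a section
$\beta$ of
$$
g^*\Omega^{e-1}_Y(\log D)\subseteq\Omega^{e-1}_{Y'}(\log D').
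$$
Global logarithmic forms on a projective manifold are closed
\cite[3.2.14]{De}, so $d\beta=0$. Where $g$ is \'etale, $w$ lifts to a
vector field $w'$, and $\cL_{w'}\tau=d\beta=0$. Hence $\cL_w\sigma=0$.
\end{proof}

\begin{proposition}\label{radial}
Assume that $(V,0)$ is not log canonical, and put
$$
\rho(f):=\min\{\ord_i(f)/|a_i|\ :\ a_i<0\}.
$$
Let $v$ be any vector field and let $c:=(\Div v)(0)$. Then
$$
\rho\bigl(v(f)+c\,\rho(f)f\bigr)>\rho(f)\qquad\mbox{for all }0\ne f\in\fm.
$$
\end{proposition}

\begin{proof}
Write $\rho(f)=m/l$ with positive integers $l,m$, and put
$g:=v(f)+c\rho(f)f$. The pluricanonical form
$$
\sigma:=f^l\,\omega^{\otimes m}
$$
has order $l\ord_i(f)+ma_i\ge0$ along every $E_i$ as a section of
$\Omega^n_X(\log E)^{\otimes m}$. So it is a holomorphic section of this
sheaf near $E$. Moreover
$$
\cL_v\sigma=\Bigl(l\,\frac{v(f)}{f}+m\Div v\Bigr)\sigma.\leqno(1)
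$$
Fix $i$ with $a_i<0$. We have to show that $\ord_i(g)>\rho(f)|a_i|$.
Since $v$ is tangent to $E_i$, we have $\ord_i(g)\ge\ord_i(f)$. This
settles the case $\ord_i(f)>\rho(f)|a_i|$.

In the remaining case $\sigma$ has order zero along $E_i$. Let
$D_i:=(E-E_i)|_{E_i}$. The Poincar\'e residue gives an isomorphism
$\Omega^n_X(\log E)|_{E_i}\cong\Omega^{n-1}_{E_i}(\log D_i)$, which
commutes with the local flow of $v$. So the restriction of $\cL_v\sigma$
to $E_i$ is the Lie derivative of $\sigma|_{E_i}$ along $v|_{E_i}$, and
this is zero by \ref{pluri}. Hence the bracket in (1) vanishes along
$E_i$. As $\Div v$ has the constant value $c$ on $E_i$, we get
$\ord_i(g)>\ord_i(f)=\rho(f)|a_i|$.
\end{proof}

In the log canonical case the divergence gives no information, and
periods take its place.

\begin{proposition}\label{lc}
If $(V,0)$ is log canonical and $\per_{n-1}\ne0$, then $(V,0)$ is
quasi-homogeneous.
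\end{proposition}

\begin{proof}
Let $\eta=i_v\omega$ be a closed form with a non-zero period. By
\ref{facts} it is holomorphic on $X$ and does not lie in $K^{n-1}$. So
its pull-back to some $E_i$ is non-zero. Choose coordinates
$t,y_1,\dots,y_{n-1}$ at a general point of $E_i=\{t=0\}$ and put
$dy:=dy_1\wedge\dots\wedge dy_{n-1}$. Then
$$
\omega=u\,\frac{dt}{t}\wedge dy,\qquad
v=h\,t\frac{\partial}{\partial t}+w,\qquad
w=\sum w_j\frac{\partial}{\partial y_j},
$$
with holomorphic functions $u,h,w_j$, and
$$
\eta=uh\,dy-u\,\frac{dt}{t}\wedge i_w(dy).
$$
Since $\eta$ is holomorphic, $t$ divides all $uw_j$. The pull-back of
$\eta$ to $E_i$ is then $uh\,dy$, so $t$ divides neither $u$ nor $h$.
Therefore $t$ divides all $w_j$, which means that $v$ vanishes along
$E_i$.

Consequently $v$ induces an endomorphism of the conormal bundle of
$E_i$, given locally by $h|_{E_i}$. As $E_i$ is compact and connected,
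this is a constant $h_0\ne0$. If $\ord_i(f)=m$, then
$v(f)\equiv mh_0f$ modulo $t^{m+1}$. Thus \ref{grading} applies to
$v/h_0$ and $\rho=\ord_i$.
\end{proof}

\begin{proof}[Proof of \ref{main}]
We first observe that if $(V,0)$ is log canonical, then every generator
of $\Omega^{[n]}$ lies in $\Lambda^n\setminus K^n$, because the
singularity is not rational. By \ref{facts} (1) it has a non-zero
period. So in this case $f_n>0$ and no generator is exact.

The implication (1)$\Rightarrow$(2) is \ref{nu} (3).

Assume (2). If $(V,0)$ is log canonical, then $\rk\per_{n-1}=f_n>0$ by
\ref{nu} (2). Otherwise use \ref{nu} (2) to write $\omega=g\omega+d\eta$
with $g\omega\in\Lambda^n$. Since $\omega\notin\Lambda^n$, we have
$g\in\fm$, and $(1-g)\omega$ is an exact generator. This proves (3).

Assume (3). The log canonical case is covered by \ref{lc}. In the other
case we may choose $\omega=d(i_v\omega)$, so that $\Div v=1$. By
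\ref{radial} the vector field $-v$ satisfies the hypothesis of
\ref{grading}, and (1) follows.
\end{proof}

\begin{remark}\label{rat}
If $(V,0)$ is rational and Gorenstein, then $f_n=0$, and $\nu(V)=0$ says
exactly that $\Omega^{[n]}=d\Omega^{[n-1]}$. This still provides a
vector field of divergence $1$. But there is no analogue of
\ref{radial}, as the next section shows.
\end{remark}

\section{Rational Gorenstein singularities}

For a rational surface singularity the complex $(*)$ is always exact
\cite[2.5]{CF}. Many of these singularities are not quasi-homogeneous,
but the Gorenstein ones, the rational double points, all are. In higher
dimension the Gorenstein condition no longer suffices.

\begin{theorem}\label{ex}
For every $n\ge3$ there is a rational Gorenstein isolated singularity
$(V,0)$ of dimension $n$ which is not quasi-homogeneous and for which
$(*)$ is exact. In particular $\nu(V)=0$.
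\end{theorem}

This will follow from \ref{iso}, \ref{exact} and \ref{notqh}.

\begin{sit}\label{surface}
Put
$$
k:=n-2,\qquad a:=3k-1,\qquad b:=k(3k+1)-1,\qquad c:=b-a=k(3k-2).
$$
Then $2\le a<b$. Let $x,y$ be coordinates on $\CC^2$. Blow up the
origin, and then $b-1$ times the point in which the strict transform of
$\{y=0\}$ meets the last exceptional curve. We obtain a chain of curves
$B_1,\dots,B_b$. The function $y/x^j$ is a coordinate on $B_j$, and
$dx\wedge dy$ vanishes to order $j$ along $B_j$.

Next blow up the point $y/x^a=1$ of $B_a$ and the two points
$y/x^b=\pm1$ of $B_b$, and call the new curves $C_0$ and $C_\pm$. The
order along $C_0$ is the monomial valuation with weights $(1,a+1)$ in
the coordinates $(x,y-x^a)$. The order along $C_\pm$ is the monomial
valuation with weights $(1,b+1)$ in the coordinates $(x,y\mp x^b)$.

Now $B_a^2=B_b^2=-3$, and $B_j^2=-2$ for the other $j$. Contracting the
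chain $B_1\cup\dots\cup B_b$ gives a normal surface $W$, projective
over $\CC^2$, whose only singular point $P$ is a cyclic quotient
singularity \cite{Ar1}. The exceptional curves of $W\to\CC^2$ are $C_0$
and $C_\pm$. The divisor of $dx\wedge dy$ on $W$ is
$$
(a+1)C_0+(b+1)(C_++C_-)=kD,\qquad D:=3C_0+(3k+1)(C_++C_-).
$$
\end{sit}

\begin{lemma}\label{D}
The $\QQ$-Cartier divisor $-D$ is ample, and $D$ generates the class
group of the analytic germ $(W,P)$.
\end{lemma}

\begin{proof}
Let $\tilde W\to W$ be the contraction of the chain. As quotient
singularities are log terminal, $K_W$ pulls back to
$K_{\tilde W}+\sum\beta_jB_j$ with all $\beta_j<1$. Each of the curves
$C=C_0,C_\pm$ is a $(-1)$-curve on $\tilde W$ which meets the chain
transversally in one smooth point. So $kD\cdot C=K_W\cdot C<0$. Thus
$-D$ is ample over $\CC^2$, hence ample.

Put $e_j:=-B_j^2$. The class group of $(W,P)$ is generated by the
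classes $\gamma_j$ of smooth curve germs transversal to $B_j$, subject
to the relations $\gamma_{j+1}=e_j\gamma_j-\gamma_{j-1}$ for
$1\le j\le b$, where $\gamma_0=\gamma_{b+1}=0$. Define integers by
$u_0=0$, $u_1=1$ and $u_{j+1}=e_ju_j-u_{j-1}$. Then the group is $\ZZ/r$
with $r:=u_{b+1}$, and $\gamma_j$ corresponds to $u_j$. We find $u_j=j$
for $j\le a$ and $u_j=a+(j-a)(a+1)$ for $a\le j\le b$. Hence
$$
r=2u_b+3k=6k(c+1)+3k-2.
$$
Modulo $r$, the class of $D$ is
$$
3u_a+(3k+1)\,2u_b\equiv3(3k-1)-3k(3k+1)=-3(c+1).
$$
Now $r\equiv1\pmod3$. Moreover $\gcd(r,c+1)=\gcd(3k-2,c+1)=1$, since
$3k-2$ divides $c$. So this class is a generator.
\end{proof}

\begin{sit}\label{rees}
For $m\ge0$ let $\fa_m:=H^0(W,\cO_W(-mD))$, that is,
$$
\fa_m=\{g\in\CC[x,y]:\ \ord_{C_0}g\ge3m,\ \ \ord_{C_\pm}g\ge(3k+1)m\}.
$$
With new variables $t_1,\dots,t_k$ we put
$$
R:=\bigoplus_{\alpha\in\ZZ_{\ge0}^k}\fa_{|\alpha|}\,t^\alpha\ \subseteq\
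\CC[x,y,t_1,\dots,t_k],\qquad V:=\Spec R.
$$
The ring $R$ is the Segre product of the section ring of $-D$ with a
polynomial ring. So it is finitely generated and normal, of dimension
$k+2=n$. Let $0\in V$ be the point at which $x$, $y$ and all
$gt^\alpha\in R$ with $\alpha\ne0$ vanish. We let $\CC^*$ act on $V$
with weight $0$ on $x,y$ and weight $1$ on the $t_j$. Over
$\CC^2\setminus\{0\}$ the variety $V$ is the product with $\CC^k$.

For $n=3$, for instance, $R$ is the Rees algebra of a filtration attached
to the three curves $y=x^2$ and $y=\pm x^3$, and $r=13$.
\end{sit}

\begin{proposition}\label{iso}
$V\setminus\{0\}$ is smooth, and
$\omega:=dx\wedge dy\wedge dt_1\wedge\dots\wedge dt_k$ has neither zeros
nor poles on it.
\end{proposition}

\begin{proof}
Let $\tilde V$ be the relative spectrum over $W$ of
$\bigoplus_\alpha\cO_W(-|\alpha|D)\,t^\alpha$, so that
$R=\Gamma(\tilde V,\cO_{\tilde V})$. Over an open set on which $D$ has
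an equation $h$, the variety $\tilde V$ is a product with $\CC^k$, with
fibre coordinates $s_j:=ht_j$.

Near $P$ write $W=\CC^2/G$, where $G$ is cyclic of order $r$ and acts
freely outside the origin. The pull-back of $D$ has a semi-invariant
equation $h$, whose character is faithful by \ref{D}. Here
$\tilde V=(\CC^2\times\CC^k)/G$, with $G$ acting on the coordinates
$s_j=ht_j$ by this character. This action is free outside the origin.
So $\tilde V\setminus Z$ is smooth, where $Z$ denotes the curve
$C_0\cup C_+\cup C_-$ in the zero section.

We claim that $\tilde V\setminus Z\to V\setminus\{0\}$ is an
isomorphism. Let $m>0$ be divisible by $r$ and let $g\in\fa_m$. As $-D$
is ample, the open subset of $W$ on which $g$ generates $\cO_W(-mD)$ is
affine, and such sets cover $W$. The subset $\{gt_j^m\ne0\}$ of
$\tilde V$ lies over this affine set and is therefore affine. So are
$\{x\ne0\}$ and $\{y\ne0\}$. Each of these subsets thus maps
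isomorphically onto the corresponding principal open subset of $V$, and
their union is $\tilde V\setminus Z$. The functions $x,y,gt_j^m$ have
$0$ as their only common zero on $V$, because
$$
(gt^\alpha)^{r|\alpha|}=\prod_j\bigl(g^rt_j^{r|\alpha|}\bigr)^{\alpha_j}
\qquad\mbox{for }g\in\fa_{|\alpha|}.
$$
This proves the claim.

Locally on $W\setminus\{P\}$ we have $dx\wedge dy=h^k\omega_W$ with a
nowhere vanishing $2$-form $\omega_W$. Hence
$\omega=\omega_W\wedge ds_1\wedge\dots\wedge ds_k$ has no zeros or poles
outside the fibre over $P$. This fibre has codimension $2$, and the
assertion follows.
\end{proof}

\begin{proposition}\label{exact}
Every $S^1$-invariant element of $\cO_{V,0}$ or of $\Omega^{[p]}$ is the
pull-back of a holomorphic function or form on $(\CC^2,0)$. The complex
$(*)$ of $(V,0)$ is exact.
\end{proposition}

\begin{proof}
Expand an invariant form in a Taylor series in $t$ along
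$(B\setminus\{0\})\times\{0\}$, where $B\subseteq\CC^2$ is a small ball.
As the $t_j$ and $dt_j$ have weight $1$, none of them can occur. So near
this set the form is the pull-back of a form on $B\setminus\{0\}$, which
extends to $B$ by Hartogs' theorem. The identity theorem gives the
first statement. The second follows from it, from \ref{cartan} and from
the Poincar\'e lemma on $B$.
\end{proof}

\begin{proposition}\label{notqh}
$(V,0)$ is not quasi-homogeneous. In particular it is not smooth.
\end{proposition}

\begin{proof}
Suppose that $(V,0)$ has a $\CC^*$-action with positive weights. Let
$\fg\subseteq\mathfrak{gl}(\fm/\fm^2)$ be the Lie algebra of linear
parts of vector fields vanishing at $0$. Its normalizer $N$ in
$GL(\fm/\fm^2)$ is an algebraic group which contains the linear parts of
all automorphisms. The action with positive weights and the action of
\ref{rees} give two one-parameter subgroups of $N$. Maximal tori being
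conjugate, some $N$-conjugate of the first commutes with the second.
The generator of this conjugate lies in $\fg$ and has positive
eigenvalues. Choose a vector field with this linear part and average it
over the circle action of \ref{rees}. We obtain an invariant vector
field $v$ with the same linear part. In particular
$$
v\mbox{ acts bijectively on }\fm/\fm^j\mbox{ for all }j.\leqno(1)
$$

By \ref{exact}, $p:=v(x)$ and $q:=v(y)$ are power series in $x,y$
without constant term. So $v$ preserves the ideal $(x,y)\cO_{V,0}$ and
is tangent to its zero set. In $V\setminus\{0\}=\tilde V\setminus Z$ this
zero set consists of the three divisors lying over $C_0,C_+,C_-$. Each
of them has $0$ in its closure, and at its general point $\tilde V\to W$
is a submersion. Therefore
$$
\ord_Cv(g)\ge\ord_Cg\qquad\mbox{for }g\in\CC\{x,y\}
\mbox{ and }C=C_0,C_+,C_-.\leqno(2)
$$

Write $p\equiv\lambda x$ modulo $(x^2,y)$ and $q=\phi(x)+y\psi(x,y)$, and
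put $\kappa:=\psi(0,0)$. Let $(e,\epsilon)$ be one of the pairs $(a,1)$,
$(b,1)$, $(b,-1)$. Applying (2) to $g=y-\epsilon x^e$, we see that
$q-\epsilon ex^{e-1}p$ vanishes to order at least $e+1$ on the curve
$y=\epsilon x^e$. Since $e\ge2$, this says that
$$
\phi(x)+\epsilon(\kappa-e\lambda)x^e\equiv0\pmod{x^{e+1}}.
$$
The two congruences with $e=b$ give $\phi\equiv0\pmod{x^{b+1}}$ and
$\kappa=b\lambda$. The one with $e=a$ then gives $\kappa=a\lambda$. Hence
$\kappa=\lambda=0$, and the derivation
$p\,\partial/\partial x+q\,\partial/\partial y$ of $\CC\{x,y\}$ has
nilpotent linear part. So for every $j$ there is an $l$ with
$v^l(x)\in(x,y)^j\subseteq\fm^j$. By (1) this forces $x\in\fm^j$ for all
$j$, which is absurd.
\end{proof}

\begin{proof}[Proof of \ref{ex}]
By \ref{iso} and \ref{notqh}, $(V,0)$ is a normal isolated
quasi-Gorenstein singularity which is not quasi-homogeneous. By
\ref{exact} the complex $(*)$ is exact, so $\nu(V)=0$. Now \ref{main}
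shows that $(V,0)$ must be rational. Rational singularities are
Cohen--Macaulay, so it is Gorenstein.
\end{proof}

By Vosegaard's theorem these examples are not complete intersections.
We do not know whether $\nu=0$ implies quasi-homogeneity for rational
Gorenstein isolated singularities that are smoothable, or for those of
embedding codimension three.

\end{document}
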